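\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\iss}{\mathtt{iss}}
\newcommand{\rep}{\mathtt{rep}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Traces, rationality and dense families of modular group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Le Bruyn proved that each component of the variety of semi-simple representations of $\Gamma_0=PSL_2(\Z)$ which contains a simple representation is dominated, through an \'etale action map, by a rational quotient variety of one fixed quiver. We give a short proof, valid for all components. A first order matrix identity replaces Luna's slice theorem, and an induction which splits off one basis vector at a time replaces Schofield's birational classification of quiver moduli.
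\end{abstract}

\maketitle

To decide whether two three string braids have the same trace on a component of the representation variety of the braid group $B_3$, it is enough to compare them on a Zariski dense family. The simple $B_3$-representations of dimension at most $5$ were classified by Imre Tuba and Hans Wenzl \cite{TubaWenzl}. In higher dimensions one settles for dense families with as few free parameters as possible. Every simple $B_3$-representation is a twist by a character of a representation of the modular group $\Gamma_0=PSL_2(\Z)$, so this is a problem about $\Gamma_0$.

We work over $\C$. Let $\rep_n\,\Gamma_0$ be the variety of $n$-dimensional representations and $\iss_n\,\Gamma_0=\rep_n\,\Gamma_0\git GL_n$ its affine quotient, which classifies the semi-simple ones. For a quiver $Q$ and a dimension vector $\alpha$, write likewise $\iss(Q,\alpha)=\rep(Q,\alpha)\git GL(\alpha)$. We call the class of the zero representation the \emph{origin} of this irreducible variety. Sections 1 and 2 give a new proof of the following result, which Lieven Le Bruyn \cite[Thm.~1]{LB10} obtained for the components containing a simple representation.

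\begin{theorem}\label{main}
The irreducible components of $\iss_n\,\Gamma_0$ are pairwise disjoint,
\[
\iss_n\,\Gamma_0=\bigsqcup_{\beta}\iss_\beta\,\Gamma_0 .
\]
Let $Q$ be the hexagon with a pair of opposite arrows along each side. For every $\beta$ there is a dimension vector $\alpha$ such that $\iss(Q,\alpha)$ is a rational variety and the action map
\[
\phi:\iss(Q,\alpha)\dashrightarrow\iss_\beta\,\Gamma_0
\]
is defined and \'etale on a Zariski open neighborhood of the origin. The image of this neighborhood is Zariski dense.
\end{theorem}

The quiver and the map are those of \cite{LB10}. The restriction to a neighborhood of the origin is left implicit there. It is what the slice theorem provides, and it is spelled out in \cite{LBA}. We show in section 3 that it cannot be omitted.

The proof in \cite{LB10} starts from Bruce Westbury's translation of the problem into stable representations of a bipartite quiver \cite{Westbury}. It obtains the \'etale map from local quivers and Luna's slice theorem \cite{Luna}. It obtains rationality from Aidan Schofield's birational classification of quiver moduli \cite{Schofield}, after adjusting the greatest common divisor of $\alpha$, with small cases checked by hand. A later proof \cite{LB13} keeps the slice theorem and replaces Schofield's result by normal forms from linear control theory. It needs a quiver on nine vertices and a separate construction in each of several cases.

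None of these tools is used here. Apart from generalities on affine quotients, we need two standard facts.
\begin{itemize}
\item[(A)] The polynomial $GL(\alpha)$-invariants on $\rep(Q,\alpha)$ are generated by the traces along oriented cycles. This is the first fundamental theorem of invariant theory, in the form \cite[Thm.~1]{LBProcesi}.
\item[(B)] Let $f:X\to Y$ be a dominant morphism of irreducible varieties, with $Y$ normal. If $f$ is unramified at $x$, that is, if the cotangent map $T^*_{f(x)}Y\to T^*_xX$ is onto, then $f$ is \'etale in a neighborhood of $x$. See \cite[Exp.~I, Thm.~9.5(ii)]{SGA} or \cite[Thm.~I.3.20]{Milne}.
\end{itemize}
The proof rests on two observations. Each arrow of $Q$ is the leading term of an explicit element of the group algebra $\C\Gamma_0$, and this makes $\phi$ unramified at the origin. Further, $\alpha$ can be chosen with an entry equal to $1$, except in trivial cases, and such a vertex absorbs its neighbors one dimension at a time.

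The hexagon and its action maps go back to Le Bruyn \cite{LBOne} and to Le Bruyn and Jan Adriaenssens \cite{LBA}. The first observation is a concrete instance of the principle that formally smooth algebras look like path algebras after completion, see \cite{CuntzQuillen} and \cite{LBOne}. Vertices of dimension one are used to produce normal forms in \cite[\S 3]{LB10} and \cite{LB13}, and they underlie the cell decompositions of \cite{EngelReineke}. Our induction step is a case of the classical method of sections \cite{PopovVinberg}, and it resembles a step of the Lanczos biorthogonalization process \cite{Lanczos}.

\section{The action map for representations of the modular group}

In this section we construct the action map for an arbitrary dimension vector and prove that it is dominant and \'etale at the origin.

Write $\Gamma_0=\langle s,t\mid s^2=t^3=1\rangle$ and let $\rho$ be a primitive third root of unity. A representation is a pair of matrices $(S,T)$ with $S^2=T^3=1$. For $\epsilon=\pm1$ and $\omega\in\{1,\rho,\rho^2\}$, the elements
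\[
p_\epsilon=\tfrac12(1+\epsilon s),\qquad r_\omega=\tfrac13(1+\omega^{-1}t+\omega^{-2}t^2)
\]
of $\C\Gamma_0$ act as the projections onto the eigenspaces of $S$ and $T$. Their traces are the eigenvalue multiplicities $\beta=(a,b;x,y,z)$, where $a+b=x+y+z=n$. These are invariant regular functions with finitely many values, so they cut $\rep_n\,\Gamma_0$ and $\iss_n\,\Gamma_0$ into open and closed pieces $\rep_\beta\,\Gamma_0$ and $\iss_\beta\,\Gamma_0$. Each $\rep_\beta\,\Gamma_0$ is a product of two conjugacy classes of $GL_n$, hence smooth and irreducible. Its quotient $\iss_\beta\,\Gamma_0$ is therefore irreducible and normal. This proves the first assertion of theorem~\ref{main}.

Let $Q$ have the six pairs $(\epsilon,\omega)$ as vertices, with one arrow from $v$ to $u$ whenever $u$ and $v$ differ in \emph{both} coordinates. This is the hexagon
\[
\xymatrix@R=.45cm@C=.7cm{
 & (-1,\rho) \ar@<.4ex>[r] \ar@<.4ex>[dl] & (1,\rho^2) \ar@<.4ex>[l] \ar@<.4ex>[dr] & \\
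(1,1) \ar@<.4ex>[ur] \ar@<.4ex>[dr] & & & (-1,1) \ar@<.4ex>[ul] \ar@<.4ex>[dl] \\
 & (-1,\rho^2) \ar@<.4ex>[ul] \ar@<.4ex>[r] & (1,\rho) \ar@<.4ex>[l] \ar@<.4ex>[ur] & }
\]
Fix a pair of \emph{diagonal} matrices $M=(S,T)$ in $\rep_\beta\,\Gamma_0$. Let $P_\epsilon$ and $R_\omega$ be the matrices of $p_\epsilon$ and $r_\omega$ in $M$. For $u=(\epsilon,\omega)$, the matrix $E_u=P_\epsilon R_\omega$ is the projection onto the joint eigenspace $V_u$. We have $\C^n=\bigoplus_uV_u$, and we put $\alpha=\alpha_M=(\dim V_u)_u$. Then $\rep(Q,\alpha)$ is the space of block matrices
\[
N=\{\,C\in M_n(\C)\mid E_uCE_v=0\text{ unless $u$ and $v$ are adjacent}\,\},
\]
on which $GL(\alpha)=\prod_uGL(V_u)$ acts by conjugation. Let $A=\C[N]^{GL(\alpha)}$ be the coordinate ring of $\iss(Q,\alpha)$, and let $\delta=\det(1+C)\in A$. Where $\delta\neq0$, define
\[
M(C)=(S,\,B^{-1}TB)\in\rep_\beta\,\Gamma_0,\qquad B=1+C .
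\]
Up to the order of its rows and columns, $B$ is the matrix of \cite[Thm.~4]{LB10}. Since $GL(\alpha)$ commutes with $S$ and $T$, the map $C\mapsto M(C)$ is equivariant. So it pulls invariants back into $A[\delta^{-1}]$, and this defines the \emph{action map} $\phi$ on the open subset $\delta\neq0$ of $\iss(Q,\alpha)$. It sends the origin to the class of $M$.

\begin{lemma}\label{dense}
The action map is dominant.
\end{lemma}

\begin{proof}
Let $H$ and $K$ be the centralizers of $S$ and $T$ in $GL_n$. Every point of $\rep_\beta\,\Gamma_0$ is isomorphic to $(S,g^{-1}Tg)$ for some $g\in GL_n$, and the isomorphism class of this pair depends only on $KgH$. So it suffices that
\[
K\times N\times H\to M_n(\C),\qquad (k,C,h)\mapsto k(1+C)h
\]
is dominant. The image of its differential at $(1,0,1)$ is $\Lie K+N+\Lie H$. A block $\Hom(V_v,V_u)$ lies in $\Lie H$ if $u$ and $v$ have the same first coordinate, in $\Lie K$ if they have the same second coordinate, and in $N$ otherwise. Hence the differential is onto.
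\end{proof}

We write $O(d)$ for terms of degree at least $d$ in the Taylor expansion at $C=0$. For a vertex $u=(\epsilon,\omega)$, put $e_u=p_\epsilon r_\omega\in\C\Gamma_0$.

\begin{lemma}\label{arrow}
If $u$ and $v$ are adjacent, then $e_ue_v$ acts in $M(C)$ as $E_uCE_v+O(2)$.
\end{lemma}

\begin{proof}
Let $u=(\epsilon,\omega)$ and $v=(\epsilon',\omega')$. In $M(C)$ the element $p_\epsilon$ acts as $P_\epsilon$, and $r_\omega$ acts as $B^{-1}R_\omega B=R_\omega+R_\omega C-CR_\omega+O(2)$. As $\epsilon\neq\epsilon'$, we have $P_\epsilon R_\omega P_{\epsilon'}=0$. Thus $e_ue_v$ acts as
\[
P_\epsilon\,(R_\omega C-CR_\omega)\,P_{\epsilon'}R_{\omega'}+O(2).
\]
As $\omega\neq\omega'$, we have $R_\omega P_{\epsilon'}R_{\omega'}=0$, which leaves $E_uCE_v+O(2)$.
\end{proof}

\begin{theorem}\label{etale}
For every diagonal $M\in\rep_\beta\,\Gamma_0$, the action map is \'etale on a neighborhood of the origin of $\iss(Q,\alpha_M)$, and the image of this neighborhood is dense in $\iss_\beta\,\Gamma_0$.
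\end{theorem}

\begin{proof}
By lemma~\ref{dense} and (B), we only have to show that the cotangent map at the origin is onto. Its target is the finite dimensional graded space $\m/\m^2$, where $\m\subset A$ is the ideal of invariants without constant term. By (A), the part of degree $d$ is spanned by the traces
\[
\tau=\Tr\big((E_{u_0}CE_{u_1})(E_{u_1}CE_{u_2})\cdots(E_{u_{d-1}}CE_{u_0})\big)
\]
along the cycles of length $d$. Let $f$ be the regular function on $\iss_\beta\,\Gamma_0$ given by the trace of
\[
(e_{u_0}e_{u_1})(e_{u_1}e_{u_2})\cdots(e_{u_{d-1}}e_{u_0})\in\C\Gamma_0 .
\]
Lemma~\ref{arrow} gives $\phi^*f=\tau+O(d+1)$, and in particular $f(M)=0$. Clearing the denominator of $\phi^*f$ with a power of $\delta\in1+\m$ changes neither this formula nor the class in $\m/\m^2$. So the image of the cotangent map contains the class of $\tau$ up to classes of higher degree. By descending induction on $d$, it is all of $\m/\m^2$.
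\end{proof}

\section{Vertices of dimension one and rationality}

We are still free to choose the order of the diagonal entries of $S$ and $T$, and in this section we use that freedom to make $\iss(Q,\alpha_M)$ rational. A quiver, possibly with loops and multiple arrows, is \emph{symmetric} if between any two distinct vertices it has equally many arrows in the two directions. The \emph{support} of a dimension vector is the full subquiver on the vertices of nonzero dimension.

\begin{lemma}\label{peel}
Let $\Delta$ be a symmetric quiver and $\gamma$ a dimension vector with connected support such that $\gamma_v=1$ for some vertex $v$. Then $\iss(\Delta,\gamma)$ is rational.
\end{lemma}

\begin{proof}
We delete the vertices of dimension zero and use induction on $\sum_u\gamma_u$. Scalars act trivially, so we may take the quotient by $G=\prod_{u\neq v}GL_{\gamma_u}$ in place of $GL(\gamma)$. If $v$ is the only vertex, then $G$ is trivial and the quotient is an affine space.

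Otherwise choose a neighbor $w\neq v$ of $v$, of dimension $m$, and a pair of arrows $v\to w$ and $w\to v$. They are represented by a column $\xi$ and a row $\eta$, and the scalar $\lambda=\eta\xi$ is an invariant. Where $\lambda\neq0$ we have $\C^m=\C\xi\oplus\ker\eta$, so a base change at $w$ gives
\begin{equation}\label{normal}
\xi=(1,0,\ldots,0)^{tr},\qquad\eta=(\lambda,0,\ldots,0).
\end{equation}
The stabilizer $G'$ of this pair is obtained from $G$ by replacing the factor $GL_m$ at $w$ by $1\times GL_{m-1}$. Let $N'$ be the space of representations of all the other arrows. The open set $\lambda\neq0$ of $\rep(\Delta,\gamma)$ is then the $G$-variety $\C^*\times G/G'\times N'$, the middle coordinate being $(\xi,\eta/\lambda)$. Hence the open set $\lambda\neq0$ of $\iss(\Delta,\gamma)$ is
\[
\C^*\times(N'\git G').
\]

Cut the matrices in $N'$ into blocks according to $\C^m=\C\oplus\C^{m-1}$. The group $G'$ acts trivially on the first summand, so we may identify that summand with the space at $v$. This shows that $N'\git G'=\iss(\Delta',\gamma')$. Here $\gamma'$ is $\gamma$ with $m$ lowered to $m-1$, and $\Delta'$ consists of the remaining arrows of $\Delta$ together with the following new ones:
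\begin{itemize}
\item for each remaining arrow $u\to w$ or $w\to u$ with $u\neq w$, an arrow $u\to v$ or $v\to u$ respectively;
\item for each loop at $w$, a loop at $v$ and two arrows $v\to w$ and $w\to v$.
\end{itemize}
The quiver $\Delta'$ is symmetric. Its full subquiver on the vertices other than $w$ is connected, because every former neighbor $u\neq v,w$ of $w$ is now a neighbor of $v$. If $m=1$, or if no arrow is left at $w$, we delete $w$ without changing the quotient. Otherwise $w$ is joined in $\Delta'$ to another vertex, by an old arrow or by one coming from a loop. In both cases the support is connected, and the induction hypothesis applies.
\end{proof}

\begin{theorem}\label{rational}
For every $\beta$ there is a diagonal $M\in\rep_\beta\,\Gamma_0$ such that $\iss(Q,\alpha_M)$ is rational.
\end{theorem}

\begin{proof}
If $\beta$ forces $S$ or $T$ to be scalar, then $N=0$ and the quotient is a point. Otherwise $S$ has an eigenvalue $\epsilon$ of multiplicity $c$, and $T$ has an eigenvalue $\omega$ of multiplicity $d$, with $1\leq c,d\leq n/2$. On the diagonals, put
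\[
\epsilon\ \text{ in positions }1,\ldots,c\qquad\text{and}\qquad
\omega\ \text{ in positions }c,\ldots,c+d-1,
\]
and put the other eigenvalues in any order. The pair $v=(\epsilon,\omega)$ occurs only in position $c$, so $\dim V_v=1$. Position $n$ carries neither $\epsilon$ nor $\omega$, so the support of $\alpha_M$ contains a neighbor $w$ of $v$.

The variety $\iss(Q,\alpha_M)$ is the product of the quotients for the connected component of $v$ in the support and for the rest of the support. The first factor is rational by lemma~\ref{peel}. The rest contains no neighbor of $v$ or $w$, so it lies on the side of the hexagon opposite to $\{v,w\}$. Its representations are thus pairs of maps $X:\C^k\to\C^l$ and $Y:\C^l\to\C^k$, with $0\leq k\leq l$. By (A), their invariants are generated by the traces of the powers of $YX$, which is an arbitrary $k\times k$ matrix. So the second factor is the affine space $\C^k$ of characteristic polynomials.
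\end{proof}

Theorems \ref{etale} and \ref{rational} complete the proof of theorem~\ref{main}.

\section{Rational dense families and the domain of the action map}

This section contains two complements, neither of which is needed for theorem~\ref{main}.

First, the proof is constructive. Impose \eqref{normal} at each step of the induction. If the second factor in the proof of theorem~\ref{rational} is present, take for $X$ the standard inclusion and for $Y$ a companion matrix padded with zeros. The result is a matrix $C$ whose entries are zeros, ones and independent parameters, and these parameters are birational coordinates on $\iss(Q,\alpha_M)$. So $M(C)$ is a dense family in $\iss_\beta\,\Gamma_0$ with exactly $\dim\iss_\beta\,\Gamma_0$ parameters. The corresponding $B_3$-representations are, as in \cite{LB10},
\[
\sigma_1\mapsto\kappa\,B^{-1}T^{-1}BS,\qquad
\sigma_2\mapsto\kappa\,SB^{-1}T^{-1}B\qquad(\kappa\in\C^*).
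\]
For example, take $\beta=(3,3;2,2,2)$ and $\alpha=(1,1,1,1,1,1)$. Five steps set five of the twelve arrows equal to $1$. The other seven, together with $\kappa$, parametrize a dense subset of the $8$-dimensional component which is shown in \cite{LB10} to detect braid reversion.

Second, the same example shows why theorem~\ref{main} has to refer to an open subset. For $\lambda\neq1$, let $U(\lambda)$ be the representation
\[
s\mapsto\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
t\mapsto B_\lambda^{-1}\begin{bmatrix}1&0\\0&\rho\end{bmatrix}B_\lambda,\qquad
B_\lambda=\begin{bmatrix}1&\lambda\\1&1\end{bmatrix}.
\]
Order the vertices of the hexagon as $(1,1),(-1,\rho),(1,\rho^2),\ldots$ and take $1+C=\diag(B_\lambda,1,B_\mu,1)$ with $\lambda,\mu\neq0,1$. Here $\lambda$ and $\mu$ are traces along cycles of length two, so different values give different points of $\iss(Q,\alpha)$. Interchanging the columns of $B_\mu$ gives $\diag(\mu,1)B_{1/\mu}$. Hence $M(C)$ is isomorphic to the sum of $U(\lambda)$, $U(1/\mu)$ and two fixed characters.

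The trace of $p_1r_1$ in $U(\lambda)$ is $1/(1-\lambda)$, so $\phi$ has a pole at $\lambda=1$. Moreover, the points $(\lambda,\lambda)$ and $(1/\lambda,1/\lambda)$ have the same image. So $\phi$ is not locally injective in the analytic topology at $(-1,-1)$, and it is not \'etale there, although $\delta=4$. Nor can poles always be avoided by a better choice of $\alpha$. The component $\beta=(1,1;1,1,0)$ contains simple representations, and its only two dimension vectors give the families $U(\lambda)$ and $U(1/\mu)$.

One can, however, remove the poles by changing $B$ in second order; a polynomial action map already appears in \cite{LBA}. The matrices $C_\pm=CP_{\pm1}$ have square zero, so $B=(1+C_+)(1+C_-)$ has determinant $1$. Section 1 uses only that $B$ is an equivariant polynomial in $C$ with $B=1+C+O(2)$, and that $\delta=\det B$. With this choice, theorem~\ref{main} holds for a morphism $\phi$ defined on all of $\iss(Q,\alpha)$.

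\begin{thebibliography}{99}

\bibitem{CuntzQuillen}
J. Cuntz and D. Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. 8 (1995), 251--289.

\bibitem{EngelReineke}
J. Engel and M. Reineke, \emph{Smooth models of quiver moduli}, Math. Z. 262 (2009), 817--848; arXiv:0706.4306.

\bibitem{SGA}
A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Lanczos}
C. Lanczos, \emph{An iteration method for the solution of the eigenvalue problem of linear differential and integral operators}, J. Res. Nat. Bur. Standards 45 (1950), 255--282.

\bibitem{LBOne}
L. Le Bruyn, \emph{One quiver to rule them all}, arXiv:math/0304196 (2003).

\bibitem{LB10}
L. Le Bruyn, \emph{Rationality and dense families of $B_3$ representations}, arXiv:1003.1610 (2010).

\bibitem{LB13}
L. Le Bruyn, \emph{Most irreducible representations of the $3$-string braid group}, arXiv:1303.4907 (2013).

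\bibitem{LBA}
L. Le Bruyn and J. Adriaenssens, \emph{Non-commutative covers and the modular group}, arXiv:math/0307139 (2003).

\bibitem{LBProcesi}
L. Le Bruyn and C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990), 585--598.

\bibitem{Luna}
D. Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire 33 (1973), 81--105.

\bibitem{Milne}
J. S. Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem{PopovVinberg}
V. L. Popov and E. B. Vinberg, \emph{Invariant theory}, in Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem{Schofield}
A. Schofield, \emph{Birational classification of moduli spaces of representations of quivers}, Indag. Math. 12 (2001), 407--432; arXiv:math/9911014.

\bibitem{TubaWenzl}
I. Tuba and H. Wenzl, \emph{Representations of the braid group $B_3$ and of $SL(2,\Z)$}, Pacific J. Math. 197 (2001), 491--510; arXiv:math/9912013.

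\bibitem{Westbury}
B. Westbury, \emph{On the character varieties of the modular group}, preprint, University of Nottingham, 1995.

\end{thebibliography}

\end{document}
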